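\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=30mm]{geometry}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{\bf Finite simple images of free products of finite groups:\\ an absolute bound on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
King proved that if $A$ and $B$ are nontrivial finite groups, not both of order 2, then $A\ast B$ maps onto every finite simple group whose rank exceeds a number $N(A,B)$. We remove the dependence on $A$ and $B$. There is an absolute constant $N$ such that a finite simple group $G$ of rank greater than $N$ is an image of $A\ast B$ whenever $A$ and $B$ have nontrivial images in $G$, not both of order 2, apart from one explicit family of exceptions with $G$ alternating. We also determine when a large alternating group is generated by copies of $A$ and $B$. For classical groups we obtain generation by copies under a bound on the dimension that is linear in the degrees of faithful representations of $A$ and $B$.
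\end{abstract}

\section{Introduction}

Which finite simple groups are images of the free product $A\ast B$ of two finite groups? Two involutions generate a dihedral group, so one assumes that $A$ and $B$ are nontrivial and not both of order 2. For $C_2\ast C_3$, the classical images were found, up to finitely many groups, by Liebeck and Shalev \cite{LiSh1}. In \cite{LiSh2} they treated $C_r\ast C_s$ for primes $r$ and $s$, when the rank is large in terms of $r$ and $s$.

For general $A$ and $B$, Tamburini and Wilson conjectured that all finite simple groups of rank greater than some $N(A,B)$ are images. They settled the alternating groups \cite{TaWi1}, and also $PSL_n(q)$ when $|A||B|\ge12$ and $n\ge4|A||B|+12$ \cite{TaWi2}. Liebeck and Shalev \cite{LiSh3} dealt with classical groups when $A$ and $B$ are not both 2-groups, and King \cite{Ki} finished the proof.

The constructions in \cite{LiSh3,Ki} use copies of the regular representation, so the dimension has to exceed the orders of $A$ and $B$. They do not apply, for example, to $B=SL_m(q)$ and $G=PSL_{2m}(q)$. In this paper we determine the simple images of $A\ast B$ above a rank which does not depend on $A$ and $B$. By an \emph{image of $A$ in $G$} we mean the image of a homomorphism $A\to G$.

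\begin{bigtheorem}\label{main}
There is an absolute constant $N$ with the following property. Let $G$ be an alternating group of degree greater than $N$ or a finite simple classical group of rank greater than $N$. Let $A$ and $B$ be finite groups, neither of which maps onto $G$. Then $G$ is an image of $A\ast B$ if and only if $A$ and $B$ have nontrivial images in $G$, not both of order $2$, and the following does not hold:
\begin{itemize}
\item[\rm(E)] $G=A_n$ with $n\equiv3\pmod4$ and, up to interchanging $A$ and $B$, every nontrivial image of $A$ in $G$ has order $2$, while every nontrivial image of $B$ in $G$ is transitive on $(n+1)/2$ points and fixes the others.
\end{itemize}
\end{bigtheorem}

If $A$ or $B$ maps onto $G$ there is nothing to decide. Case (E) occurs, for instance with $A=C_2$ and $B=A_{(n+1)/2}$. Some hypothesis on the rank is needed, since $PSp_4(2^f)$ is not an image of $C_2\ast C_3$ \cite{LiSh1}. We have not computed $N$.

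It is shown in \cite{Ki} that, for rank greater than $N(A,B)$, the group $G$ is generated by \emph{copies} of $A$ and $B$, that is, by subgroups isomorphic to them. We sharpen this too.

\begin{bigtheorem}\label{copies}
There is an absolute constant $N$ such that the following hold for all nontrivial finite groups $A$ and $B$, not both of order $2$.
\begin{enumerate}
\item Suppose $n>N$ and $A$ and $B$ embed in $A_n$. Then $A_n$ fails to be generated by copies of $A$ and $B$ precisely when $n\equiv3\pmod 4$, one of the two groups has order $2$, and every copy of the other in $A_n$ is transitive on $(n+1)/2$ points and fixes the others.
\item Let $G$ be a finite simple classical group with natural module of dimension $n$ over $F$. If $A$ and $B$ embed in $GL_d(F)$ and $n\ge Nd$, then $G$ is generated by copies of $A$ and $B$.
\end{enumerate}
\end{bigtheorem}

The linear dependence on $d$ in (ii) is best possible, although we do not know the best constant. One might hope that it suffices, as in (i), for $A$ and $B$ to embed in $G$. This is false. Take $G=SL_{2j+1}(2)$ with $j\ge2$, $A=C_2$, and $B$ elementary abelian of order $2^{j(j+1)}$. By \cite{Ba}, every copy of $B$ is the unipotent radical of the stabilizer of a subspace of dimension $j$ or $j+1$. It therefore centralizes a $(j+1)$-subspace of the natural module or its dual. An involution does so in both modules, so the two subgroups generate a reducible group.

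Our proofs use the probabilistic method of \cite{LiSh1,LiSh2,LiSh3,Ki}, and depend on the classification of finite simple groups. We use King's theorem itself only for finitely many pairs $(A,B)$. Two difficulties arise when $A$ and $B$ are unbounded. First, a group with no small representations need not contain an element with suitable eigenspaces, so we must count fixed points of whole subgroups. Second, every available image may centralize about half of the natural module. The usual sum over maximal subgroups then need not be small. We deal with this by finding one conjugate in good position, and using an uncertainty principle to deduce that there are many.

Section 2 contains notation and preliminary results. In Section 3 we state two theorems from which the classical case of Theorem \ref{main} follows. Sections 4 and 5 bound numbers of fixed points, and the two theorems are proved in Sections 6 and 7. Section 8 proves Theorem \ref{copies}(ii), and Section 9 treats the alternating groups.

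\section{Notation and preliminary results}

\subsection{Notation}

Until Section 9, $G$ is a finite simple classical group with natural module $V$ of dimension $n$ over $F=\mathbb F_{q^\delta}$, of characteristic $p$. Here $\delta=2$ in the unitary case and $\delta=1$ otherwise. Put $Q=|F|$. Let $I$ be the isometry group of $V$ and $\Omega$ its quasisimple derived group, so that $G=\Omega/Z$ with $Z=Z(\Omega)$. In the linear case $I=GL(V)$, all subspaces count as nondegenerate, and $\perp$ means $\oplus$. Let $\iota=1$ in the linear case and $\iota=\frac12$ otherwise, so $|\Omega|=Q^{\iota n^2+O(n)}$.

Modules are finite-dimensional right modules, over $F$ unless otherwise stated. For a linear map $x$, let $\kappa(x)$ be the largest dimension of an eigenspace of $x$ over $\overline F$.

We fix a sufficiently small $\epsilon>0$. An integer $D\ge10/\epsilon^2$, depending only on $\epsilon$, is chosen in \S5.1. \emph{Bounded} means bounded in terms of $\epsilon$, and $n$ is always large in terms of $\epsilon$. The constant implied by an $O$-term involving $\epsilon$ is absolute. In other $O$-terms it is bounded.

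\subsection{Maximal subgroups of classical groups}

Let $\mathcal M$ be a set of representatives of the conjugacy classes of maximal subgroups of $\Omega$. All of them contain $Z$. By \cite{As}, \cite[Chapter 4]{KlLi} and \cite{Li}, each $M\in\mathcal M$ has one of three types.
\begin{itemize}
\item[(R)] $M$ is the stabilizer of a $k$-subspace of $V$, or in the linear case possibly of $V^*$, with $1\le k\le n/2$. Here
\[|\Omega:M|=Q^{k(n-\theta k)+O(k)},\]
where $\theta=\frac32$ if $V$ carries a form and the subspace is totally singular, and $\theta=1$ otherwise.
\item[(O)] $\Omega=Sp_n(q)$, $q$ is even and $M=O_n^\pm(q)$. Here $|\Omega:M|\ge q^n/4$.
\item[(N)] $M$ is any other maximal subgroup. Here $|M|\le|\Omega|^{1/2}Q^{O(n)}$.
\end{itemize}
Members of the Aschbacher classes $\mathcal C_6$, $\mathcal C_7$ and $\mathcal S$ have order $Q^{O(n\log n)}$. The description of the remaining classes gives the following. For each $\eta>0$ there is $t_0$ such that, for large $n$, if $M$ has type (N) and $|M|>Q^{\eta n^2}$, then $|M|=|\Omega|^{1/t}Q^{O(n)}$ for an integer $2\le t\le t_0$, and one of the following holds.
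\begin{itemize}
\item[(N1)] $M$ is the normalizer of a $t$-dimensional semisimple subalgebra $E$ of $\End(V)$, closed under adjoints if $V$ carries a form (classes $\mathcal C_2,\mathcal C_3,\mathcal C_4$).
\item[(N2)] $M$ is the stabilizer of $\{\lambda V_0:\lambda\in F^*\}$, where $V=V_0\otimes_{F_0}F$ and $|F:F_0|=t$. The values of the form on $V_0$ lie in a scalar multiple of $F_0$ (class $\mathcal C_5$).
\item[(N3)] $G$ is linear, $t=2$, and $M$ is the stabilizer, up to scalars, of a nondegenerate symmetric, alternating or Hermitian form (class $\mathcal C_8$).
\end{itemize}

For $X\le\Omega$, let $\fix(X,M)$ be the number of conjugates of $M$ containing $X$. Define $e(X,M)\ge-\infty$ by
\[\fix(X,M)=|\Omega:M|^{e(X,M)}.\]
If $X,Y\le\Omega$ and $g\in\Omega$ is uniformly random, then $\langle X,Y^g\rangle$ lies in a conjugate of $M$ with probability at most
\begin{equation}\label{union}
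\frac{\fix(X,M)\fix(Y,M)}{|\Omega:M|}=|\Omega:M|^{e(X,M)+e(Y,M)-1}.
\end{equation}
In type (O), two $X$-invariant quadratic forms with the given polarization differ by $(u,\cdot)^2$ for some $u\in C_V(X)$. Hence
\begin{equation}\label{typeO}
\fix(X,M)\le q^{\dim C_V(X)}.
\end{equation}

\subsection{Counting results}

Write $i_r(H)$ for the number of elements of order $r$ in $H$.

\begin{theorem}\label{LS}
\begin{enumerate}
\item {\rm(\cite[Theorem 2.1]{LiSh1}, \cite{LMS})} Fix $\eta>0$. For a finite simple group $S$, the sum of $|S:M|^{-\eta}$ over the conjugacy classes of maximal subgroups $M$ tends to $0$ as $|S|\to\infty$.
\item {\rm(\cite[Theorems 2.2, 2.3, Proposition 4.1]{LiSh1}, \cite[Lemma 2]{LiSh2})} For $r=2,3$ we have $i_r(G)\le|G|^{1-1/r+o(1)}$. Every maximal subgroup $M$ of $G$ satisfies
\[\frac{i_2(M)}{i_2(G)}\le|G:M|^{-\frac12+o(1)},\qquad \frac{i_3(M)}{i_3(G)}\le|G:M|^{-\frac8{13}+o(1)}.\]
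The terms $o(1)$ tend to $0$ as $n\to\infty$, uniformly in $q$ and $M$.
\end{enumerate}
\end{theorem}

The next lemma is a case of the uncertainty principle of Goldstein, Guralnick and Isaacs \cite[Theorem B]{GGI}.

\begin{lemma}\label{uncertainty}
Let $W$ be a module, over any field, for a finite group $H$. Let $w\in W$ and $\ell\in W^*$. If $f(g)=\ell(wg)$ is not identically zero, then $f(g)\ne0$ for at least $|H|/\dim W$ elements $g$.
\end{lemma}

\begin{proof}
The translates $g\mapsto f(hg)$ span a space of dimension at most $\dim W$. Choose a basis consisting of translates. The supports of its members cover $H$.
\end{proof}

We shall apply this with exterior algebras. Two subspaces meet trivially if and only if $u_1\wedge u_2\ne0$, where $u_1,u_2$ are the exterior products of their bases.

\subsection{The hyperbolic representation}\label{hyp}

The following is a variant of the almost-free embedding of \cite{LiSh3,Ki}. Let $U$ be a maximal totally singular subspace of $V$, with $U=V$ in the linear case. Embed $SL(U)$ in a Levi subgroup of $\Omega$. Let $Y\ne0$ and $Y_0$ be modules for a finite group $A$, each of dimension at most $n/(10D)$. Let $A$ act on $U$ as the sum of $Y_0\oplus Y_0^*$, as many copies of $Y\oplus Y^*$ as possible, and a trivial module. We call the resulting map $A\to\Omega$ the \emph{hyperbolic representation} given by $(Y,Y_0)$. As an $A$-module,
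\begin{equation}\label{split}
V=V'\oplus V'',\qquad \dim V''\le n/D,
\end{equation}
where $V'$ is a sum of copies of $Y$, $Y^*$ and their twists by field automorphisms.

\begin{lemma}\label{tensor}
Let $Y$ be an $A$-module of bounded dimension.
\begin{enumerate}
\item If $a\in A$ acts on $Y$ with order $h$, there is a module $Y'$ of bounded dimension, with the same kernel, on which $\kappa(a)\le(1/\min(h,5)+1/D)\dim Y'$.
\item Let $R$ be a subgroup of bounded order of the group induced by $A$ on $Y$. There is a module $Y'$ of bounded dimension, with the same kernel, which has a free $R$-summand of dimension at least $(1-1/D)\dim Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Polynomials of degree at most $j$ in the matrix entries on $Y$ are linear combinations of matrix entries on $(Y\oplus F)^{\otimes j}$. By interpolation, any $j+1$ distinct elements of $GL(Y)$ act linearly independently on this module.

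For (i), it follows that $Y_1=(Y\oplus F)^{\otimes4}$ has a cyclic $\langle a\rangle$-submodule $T$ of dimension at least $\min(h,5)$. The function $\kappa$ is subadditive on filtrations. In particular, triangularizing over $\overline F$ shows that $\kappa(a)\le\dim S$ on $T\otimes S$, for any $S$. Now $Y_1^{\otimes j}$ has a filtration in which each factor other than $(Y_1/T)^{\otimes j}$ has the form $T\otimes S$. Take $Y'=Y_1^{\otimes j}$ for a large bounded $j$.

For (ii), the algebra $FR$ acts faithfully on $(Y\oplus F)^{\otimes|R|}$. So a sum $Y_1$ of boundedly many copies of this module contains $FR$, necessarily as a direct summand. The tensor product of a free module with any module is free, so a large bounded tensor power of $Y_1$ will do.
\end{proof}

\section{Main results and reduction of the proof}

Call $X\le\Omega$ \emph{good} if $e(X,M)\le0.45$ for all $M\in\mathcal M$, and \emph{fair} if $e(X,M)\le0.51$ for all $M\in\mathcal M$. Both properties pass to overgroups. By (\ref{union}) and Theorem \ref{LS}(i) we have the following.

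\begin{lemma}\label{goodfair}
If $X$ is fair and $Y$ is good, then $\langle X,Y^g\rangle=\Omega$ for some $g\in\Omega$.
\end{lemma}

Call a finite group \emph{$D$-quasirandom} if it has no nontrivial representation over $F$ of degree at most $D$. Such a group has no quotient of order $p$. It therefore acts trivially on any module whose composition factors are trivial.

Let $L\le\Omega$ and $C=C_V(L)$. We say $L$ is \emph{standard with parameter $s$} if $L$ is $D$-quasirandom, $V$ has exactly $s$ trivial $L$-composition factors, and one of the following holds:
\begin{itemize}
\item $\dim C=s$ and $V=C\perp[V,L]$;
\item $V$ is orthogonal, $q$ is even, $\dim C=s-1$ and $\dim(C\cap C^\perp)=1$.
\end{itemize}
In either case $C$ lies in a nondegenerate $s$-space. A standard subgroup is \emph{borderline} if all its nontrivial composition factors on $V$ have dimension at least $n/4$, and
\[n/3<s\le n/2,\quad\text{with $s=n/2$ only if $V$ is orthogonal and $4\mid n$.}\]
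A subgroup of $G$ is called good, fair or borderline if it is the image of such a subgroup of $\Omega$.

The first result below is proved in Section 6, and the second in Section 7.

\begin{theorem}\label{images}
Let $1\ne A\le G$. Then $A$ has a fair image in $G$, and one of the following holds:
\begin{enumerate}
\item $A$ has a good image in $G$;
\item $A$ has a borderline image in $G$;
\item $A$ has order $2$ or has a quotient of order $4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{border}
Let $L\le\Omega$ be borderline.
\begin{enumerate}
\item If $X\le\Omega$ is borderline, then $\langle X,L^g\rangle=\Omega$ for some $g\in I$.
\item There is $x\in\Omega$ with $x^2\in Z$ and $\langle x,L\rangle=\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} for classical groups]
Necessity is clear. For sufficiency, replace $A$ and $B$ by nontrivial images in $G$, with $|B|>2$, and apply Theorem \ref{images} to both. If either has a good image, use Lemma \ref{goodfair}. Otherwise, if one has a borderline image, then the other has a borderline image or maps onto $C_2$, and Theorem \ref{border} applies. In the remaining case $A\ast B$ maps onto $C_2\ast C_4$ or $C_2\ast(C_2\times C_2)$. By \cite{Ki}, these two groups map onto all simple classical groups of large rank.
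\end{proof}

\section{Fixed points of elements}

\begin{lemma}\label{invariant}
Let $x\in GL_n(F)$ and $\kappa=\kappa(x)$. The number of $x$-invariant $k$-subspaces is at most $Q^{\kappa k(n-k)/n+2k}$; this holds for every $n\ge1$. If $x\in I$, then $|C_I(x)|\le Q^{\iota\kappa n+O(n)}$.
\end{lemma}

\begin{proof}
There are at most $Q^k$ conjugacy classes in $GL_k(F)$. Fix an $\langle x\rangle$-submodule $U$ of dimension $k$. At most $|\mathrm{Hom}(U,V)|/|\mathrm{Aut}(U)|$ submodules are isomorphic to $U$, and $|\mathrm{Aut}(U)|\ge2^{-k}|\End(U)|$.

For $\alpha=(\lambda,i)$, let $u_\alpha$ and $v_\alpha$ count the Jordan blocks with eigenvalue $\lambda$ and size at least $i$ on $U$ and $V$. Then $u_\alpha\le v_\alpha\le\kappa$. By the Cauchy--Schwarz inequality,
\[\dim\mathrm{Hom}(U,V)-\dim\End(U)=\sum u_\alpha(v_\alpha-u_\alpha)\le\kappa\sum_{v_\alpha\ne0}\Big(u_\alpha-\frac{u_\alpha^2}{v_\alpha}\Big)\le\kappa\Big(k-\frac{k^2}n\Big).\]
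This proves the first claim. The centralizer formulae in \cite{Wa,LiSe} give $|C_I(x)|\le Q^{\iota\sum v_\alpha^2+O(n)}$, and $\sum v_\alpha^2\le\kappa n$.
\end{proof}

\begin{proposition}\label{elements}
Let $x\in\Omega$.
\begin{enumerate}
\item If $x^2\in Z$ and $\kappa(x)\le(\frac12+\epsilon^2)n$, then $\langle x\rangle$ is fair.
\item If $x^3=1$ and $\kappa(x)\le(\frac13+\epsilon^2)n$, then $\langle x\rangle$ is good.
\item If $\kappa(x)\le(\frac15+\epsilon^2)n$, then $\langle x\rangle$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
In (iii) we have $e(\langle x\rangle,M)\le\frac25+O(\epsilon)$ for all $M$. For type (R) this follows from Lemma \ref{invariant} and the inequality $n-k\le2(n-\theta k)$. For type (O) use (\ref{typeO}). For type (N) use $\fix(\langle x\rangle,M)\le|C_\Omega(x)|$.

In (i) and (ii), let $r\in\{2,3\}$ be the order of $\bar x=xZ$. If $M$ has type (O), or type (R) with $k\le\epsilon n$, the same estimates give $e(\langle x\rangle,M)\le\frac1r+O(\epsilon)$. Otherwise $|\Omega:M|\ge Q^{\epsilon n^2/5}$. By Lemma \ref{invariant} and Theorem \ref{LS}(ii), $|\bar x^G|\ge i_r(G)Q^{-O(\epsilon^2n^2)}$. Hence
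\[\frac{\fix(\langle x\rangle,M)}{|\Omega:M|}\le\frac{i_r(M/Z)}{|\bar x^G|}\le\frac{i_r(M/Z)}{i_r(G)}\,|\Omega:M|^{O(\epsilon)}.\]
So $e(\langle x\rangle,M)$ is at most $\frac12+O(\epsilon)$ if $r=2$, and at most $\frac5{13}+O(\epsilon)$ if $r=3$.
\end{proof}

\section{Fixed points of subgroups}

\subsection{Maximal subgroups of type (N)}

We first find subgroups with few generators for which a given module still needs few generators. The next lemma is an averaged form of the principle that an almost invariant subspace is close to an invariant one. For that principle see Kazhdan and Polishchuk \cite{KP}, and Polishchuk and Ryan \cite{PR}.

\begin{lemma}\label{expand}
Let $W$ be an irreducible module for a finite group $X$, and let $U$ be a subspace. The mean of $\dim(U+Ug)-\dim U$ over $g\in X$ is at least $\frac12\min(\dim U,\codim U)$.
\end{lemma}

\begin{proof}
For a subspace $S$, let $\psi(S)$ be the mean of $2\dim(S+Ug)-\dim S-\dim U$. Then $\psi$ is $X$-invariant and $\psi(S+T)+\psi(S\cap T)\le\psi(S)+\psi(T)$. So the subspaces minimizing $\psi$ are closed under intersection. The smallest of them is $X$-invariant, hence is $0$ or $W$. Thus $\psi(U)\ge\min(\psi(0),\psi(W))=\min(\dim U,\codim U)$.
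\end{proof}

Fix $m$ with $(1-\epsilon/2)^m\le\epsilon$. Let $t_0$ be as in \S2.2 for $\eta=\epsilon/m$. Fix an integer $D\ge\max(10/\epsilon^2,3t_0/\epsilon)$.

\begin{lemma}\label{fewgens}
Let $W$ be a module of composition length $l$ for a finite group $X$. Then $W$ is generated by at most $2\epsilon\dim W+l$ vectors as a module for some $m$-generated subgroup of $X$.
\end{lemma}

\begin{proof}
In each composition factor $W_i$ choose a subspace $U_i$ of dimension $\lceil\epsilon\dim W_i\rceil$. By Lemma \ref{expand}, there is $g\in X$ such that replacing every $U_i$ by $U_i+U_ig$ multiplies $\sum\codim U_i$ by at most $1-\epsilon/2$. After $m$ such steps the sum is at most $\epsilon\dim W$. Take bases of the original subspaces and of complements to the final ones, and lift them to $W$.
\end{proof}

\begin{proposition}\label{typeN}
Let $X\le\Omega$. Suppose either that $C=0$, or that $X$ is $D$-quasirandom and $C=C_V(X)$. Let $\dim C=\sigma n$, and suppose the radical of $C$ has dimension at most $1$. Assume that
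\begin{itemize}
\item[\rm(a)] for some $m$-generated subgroup $X_1\le X$, each of the $X_1$-modules $V/C$ and $(V/C)^*$ is generated by at most $5\epsilon n$ vectors;
\item[\rm(b)] the $X$-module $V/C$ is generated by at most $3n/D$ vectors.
\end{itemize}
Then $e(X,M)\le\sigma^2+O(\epsilon)$ for all $M$ of type {\rm(N)}. Conditions {\rm(a)} and {\rm(b)} hold whenever $V/C$ has composition length at most $3n/D$.
\end{proposition}

\begin{proof}
The last claim follows from Lemma \ref{fewgens}, applied to $V/C\oplus(V/C)^*$. Let $\overline C$ be the quotient of $C$ by its radical, and put $c=\dim\overline C$.

\emph{Case $|M|^m\le Q^{\epsilon n^2}$.} Counting the elements $g$ with $X_1^g\le M$ gives $\fix(X,M)\le|M|^m|C_\Omega(X_1)|$. Put $C_1=C_V(X_1)$. Condition (a) for the dual module shows that $\dim C_1\le(\sigma+5\epsilon)n$.

An element of $C_\Omega(X_1)$ is determined by the images of at most $5\epsilon n+1$ vectors and by its restriction to a complement to the radical in $C$. This restriction is an isometric embedding of a nondegenerate $c$-space in $C_1$. When $V$ carries a form, the image of the $i$th basis vector satisfies $i-1$ independent linear conditions on $C_1$. So in all cases there are at most $Q^{\iota\sigma^2n^2+O(\epsilon n^2)}$ embeddings, and
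\begin{equation}\label{smallM}
\fix(X,M)\le Q^{\iota\sigma^2n^2+O(\epsilon n^2)}.
\end{equation}
As $|\Omega:M|\ge Q^{\iota n^2-O(\epsilon n^2)}$, the claim follows from (\ref{smallM}).

\emph{Case $|M|^m>Q^{\epsilon n^2}$.} One of (N1)--(N3) holds, with $t\le t_0$. A conjugate $M^g$ is determined by an object $\phi$, as follows. In (N1), $\phi$ is the homomorphism $E\to\End(V)$, $z\mapsto z^g$. In (N2), it is the semilinear map which fixes $V_0g$ pointwise and induces a fixed generator of $\mathrm{Gal}(F/F_0)$. In (N3), it is the form transported by $g$.

Suppose $X\le M^g$. Then $X$ acts on $E$ by automorphisms in (N1), and multiplies $\phi$ by scalars in (N2) and (N3). If $X$ is $D$-quasirandom, this action is trivial, since $t\le D$. If $C=0$, we may replace $X$ by a subgroup with at most $n$ generators that still satisfies (b). In either case there are $Q^{O(n)}$ possibilities for the action.

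Given the action, $\phi$ is determined by its restriction to $C$ and its values on lifts of the generators in (b). In (N3), the value at $v$ means the functional $\phi(v,\cdot)$. There are at most $Q^{3tn^2/D}\le Q^{\epsilon n^2}$ choices for these values. In (N1) and (N2), $\phi$ preserves $C$ and its radical. So, up to $Q^{O(n)}$ choices, the restriction to $C$ is determined by the object induced on $\overline C$. We claim that the number of these objects is at most
\begin{equation}\label{objects}
Q^{\iota(1-1/t)c^2+O(n)}.
\end{equation}
Let $J$ be the isometry group of the bilinear or Hermitian form on $\overline C$, or $GL(\overline C)$ in the linear case. Its order is $Q^{\iota c^2+O(n)}$.

In (N1), $\overline C$ becomes an $E$-module, compatibly with adjoints. There are at most $(n+1)^t$ isomorphism types of modules, and for each at most $2^t$ isometry types of compatible forms. This bounds the number of $J$-orbits. The centralizer of $E$ in $\End(\overline C)$ is semisimple, and has dimension at least $c^2/t$ by the Cauchy--Schwarz inequality. The stabilizer in $J$ is the group of isometries in this algebra. It is a product of classical groups, of order at least $Q^{\iota c^2/t-O(n)}$. This gives (\ref{objects}).

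In (N2), we are counting $F_0$-structures on $\overline C$ on which the form takes values in some $\lambda F_0$. These fall into $O(Q)$ orbits under $J$. Each stabilizer is a classical group in dimension $c$ over $F_0$, of order $Q^{\iota c^2/t+O(n)}$. In (N3), there are at most $Q^{c^2/2+O(n)}$ forms of the given kind on $C$. So (\ref{objects}) holds in all cases. Since $|\Omega:M|=Q^{\iota(1-1/t)n^2+O(n)}$, the result follows.
\end{proof}

\subsection{Standard subgroups}

\begin{proposition}\label{standard}
Let $L$ be standard with parameter $s=\sigma n$, where $\sigma\le\frac23+\epsilon$.
\begin{enumerate}
\item We have $e(L,M)\le\sigma+O(\epsilon)$ for all $M\in\mathcal M$. In particular, $L$ is good if $s\le n/3$, and fair if $s\le n/2$.
\item If $M$ has type {\rm(N)}, or type {\rm(R)} with $k\ge n/4$, then $e(L,M)\le\frac43\sigma^2+O(\epsilon)$.
\item Suppose $b\in\Omega$ normalizes $L$ and $\kappa(b)\le s/2+O(1)$ on $C_V(L)$. Then $\langle L,b\rangle$ is good.
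\end{enumerate}
\end{proposition}

\begin{proof}
Let $C=C_V(L)$. The module $V/C$ has at most one trivial composition factor, so its composition length is at most $n/D+1$. For type (N), Proposition \ref{typeN} gives $e(L,M)\le\sigma^2+O(\epsilon)$. This suffices in all three parts, as $\frac49<0.45$. Type (O) is covered by (\ref{typeO}).

Let $M$ have type (R). In the linear case the hypotheses also hold for $V^*$, so we need only count subspaces of $V$. Let $U$ be an $L$-invariant $k$-subspace. If $U\not\le C$, then $U$ has a nontrivial composition factor, and so $k>D$. Hence $U$ is always generated by $U\cap C$ and at most $2k/D$ further vectors. The $Q^{2kn/D}$ choices for these vectors contribute $O(\epsilon)$ to $e(L,M)$.

For $j\le k$, there are at most $Q^{j(s-\theta j)+O(j)}$ possibilities of dimension $j$ for $U\cap C$. If $k\le n/4$, then
\[j(s-\theta j)\le\sigma j(n-\theta j)\le\sigma k(n-\theta k).\]
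If $n/4\le k\le n/2$, then $k(n-\theta k)\ge3n^2/(16\theta)$, and so
\[j(s-\theta j)\le \frac{s^2}{4\theta}\le\tfrac43\sigma^2k(n-\theta k).\]
As $\frac43\sigma^2\le\sigma$, this proves (i) and (ii).

In (iii), $U\cap C$ is $b$-invariant. By Lemma \ref{invariant} there are at most $Q^{j(s-j)/2+O(j)}$ possibilities for it. For $j\le k\le n/2$ we have
\[\tfrac12j(s-j)\le\tfrac13j(n-\tfrac32j)+\epsilon kn\le\tfrac49k(n-\tfrac32k)+\epsilon kn.\]
Hence $e(\langle L,b\rangle,M)\le\frac49+O(\epsilon)$.
\end{proof}

\section{Choosing the images: proof of Theorem \ref{images}}

Let $1\ne A\le G$. Good and borderline subgroups are fair. In case (iii) of the theorem, $A$ maps onto $C_2$. The hyperbolic representation of $C_2$ given by $(FC_2,0)$ has a fair image, by Proposition \ref{elements}(i). So it suffices to assume that (iii) fails, and to prove (i) or (ii).

\subsection{Reduction to a quasirandom subgroup}

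Suppose $A$ has a representation of degree at most $2D^2$ whose image has order greater than 2. The image is not a 2-group, so it has an element of odd prime order. Apply Lemma \ref{tensor}(i), and take the hyperbolic representation given by $(Y',0)$. Its image is good, by (\ref{split}) and Proposition \ref{elements}.

So assume there is no such representation. The group $A$ has at most one subgroup of index 2. Let $A_1$ be this subgroup if it exists, and let $A_1=A$ otherwise. Then $A_1\ne1$. By inducing to $A$, we see that $A_1$ has no nontrivial representation of degree at most $D^2$.

Let $\widetilde A$ and $\widetilde A_1$ be the preimages in $\Omega$, and let $L$ be minimal subject to $LZ=\widetilde A_1$. Then $L\cap Z$ lies in the Frattini subgroup of $L$. We claim that $L$ is $D$-quasirandom. Suppose $Y$ is a nontrivial $L$-module of dimension at most $D$. As $|Z|$ divides $Q-1$, we may pass to a summand on which $L\cap Z$ acts by scalars. Then $A_1$ acts on $\End(Y)$, necessarily trivially, so $L$ acts on $Y$ by scalars. Hence $L$ has a quotient of prime order dividing $Q-1$. This is also a quotient of $A_1$, a contradiction.

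It follows that $L$ is the intersection of the kernels of the homomorphisms $\widetilde A_1\to F^*$. So $L$ is normal in $\widetilde A$. If $V$ has no trivial $L$-composition factor, then $L$ is standard with parameter 0, and $A$ is good. We therefore assume that $V$ has such a factor. In particular, $L\cap Z=1$.

Suppose first that $V$ is not orthogonal with $q$ even. Take a maximal $\widetilde A$-invariant flag of totally singular subspaces (of arbitrary subspaces in the linear case), and project $\widetilde A$ to a Levi factor of its stabilizer. This homomorphism $\widetilde A\to\Omega$ is the identity on $Z$ and preserves the composition factors. Under the new action, $V$ is an orthogonal sum of nondegenerate submodules, each either irreducible or the sum of two irreducible submodules in duality. Since $L$ is not a $p$-group, Clifford's theorem gives an $\widetilde A$-invariant decomposition
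\[V=V_1\perp V_2,\qquad V_1=[V,L]\ne0,\quad V_2=C_V(L)\ne0,\]
where $V_1$ has no trivial $L$-composition factor.

If $V$ is orthogonal and $q$ is even, we obtain $V_1$ in the same way from the associated symplectic form. Here $Z=1$ and $\dim V_1\le n-2$. We carry out the constructions below in a symplectic space of dimension $n-2$. We then embed $Sp_{n-2}(q)$ in $\Omega$ as the stabilizer of a nonsingular vector $v$, acting naturally on $v^\perp/\langle v\rangle$. This adds two trivial composition factors and takes standard subgroups to standard subgroups. Indeed, let $s$ be the resulting number of trivial factors in $V$. The preimage in $v^\perp$ of the fixed space is centralized by $L$, and has dimension $s-1$ and radical $\langle v\rangle$. If $C_V(L)$ is larger, it is nondegenerate of dimension $s$. Below, $s$ always denotes the parameter in $V$.

\subsection{The case $A=A_1$}

Here $\widetilde A=L\times Z$ and $A\cong L$. Let $W\le V_1$ be one of the nondegenerate summands above, and put $w=\dim W$. Choose $\nu$ maximal such that the space contains an orthogonal sum of $\nu$ subspaces similar to $W$. Let $L$ act on each of them as on $W$, and trivially on the complement. Since $L$ has no nontrivial homomorphism to $I/\Omega$, its image is a standard subgroup of $\Omega$, with parameter $s=n-\nu w$.

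Maximality of $\nu$ gives $s\le w$, with equality only if $V$ is orthogonal and $w$ is even. For orthogonal spaces with $q$ odd, this holds because a nondegenerate space of dimension greater than $w$ contains a copy of $W$, and nondegenerate spaces of the same odd dimension are similar. For orthogonal spaces with $q$ even, it holds because $s-2<w$ and both numbers are even.

If $s\le n/3$, the image is good by Proposition \ref{standard}. Otherwise $\nu=1$ and $w\ge n/2$, so the image is borderline.

\subsection{The case $|A:A_1|=2$}

Put $w=\dim V_1$. If $n-w\le n/3$, the action already constructed makes $L$ standard with parameter at most $n/3$, and we have a good image. (In the orthogonal case with $q$ even, extend $V_1$ by a trivial module.) So assume $w<2n/3$. Let $\nu$ be the largest odd integer with $\nu w\le n-4$, and put $s=n-\nu w$. Then $s<2w+4\le2(n-s)+4$, so $s\le(2n+4)/3$.

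Take $b\in\widetilde A\setminus\widetilde A_1$, so that $b^2\in\lambda L$ for a scalar $\lambda\in Z$. We construct a homomorphism $\widetilde A\to\Omega$ which maps $Z$ into $Z$ and has the following properties: $L$ acts as on the orthogonal sum of $\nu$ copies of $V_1$ and a trivial module, and $\kappa(b)\le s/2+O(1)$ on the latter. Proposition \ref{standard}(iii) will then give a good image of $A$.

Suppose first that $\lambda=\mu^2$ with $\mu\in Z(I)$, as is always the case for $q$ even. There is a character of $\widetilde A$ which is trivial on $L$, is the identity on $Z$, and sends $b$ to $\mu$. Twisting $V_1$ by its inverse, we may assume that $Z$ acts trivially on $V_1$. Take $\nu$ orthogonal copies of this module. On their complement let $\widetilde A_1$ act trivially, and let $b$ act as an isometry $\tau$ with $\tau^2=1$.

The coset of $b$ in $I/\Omega$ has order at most 2. For $q$ even it is trivial, and we take any $\tau$ with $\kappa(\tau)\le s/2+1$. For $q$ odd, each element of order 2 in $I/\Omega$ is represented on any nondegenerate 4-space by a reflection or a product of two commuting reflections. Choose $\tau$ on such a 4-space so as to make the coset trivial. On the rest of the complement, choose it with trivial coset and with eigenspaces whose dimensions differ by $O(1)$. This gives the required homomorphism.

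Now suppose that $\lambda$ is not a square in $Z(I)$. Then $V_2$ is an orthogonal sum of copies of a single nondegenerate $b$-invariant plane $P$, on which $b$ has two distinct eigenvalues. In the linear case this is because $z^2-\lambda$ is irreducible. In the unitary case the two eigenspaces of $b$ on $V_2$ are totally singular and in duality. In the other cases $b^2=-1$ on $V_2$, and we split off planes $\langle v,vb\rangle$ with $(v,vb)\ne0$ (symplectic) or $(v,v)\ne0$ (orthogonal). These planes are isometric as $\langle b\rangle$-modules, since every element of $F$ is a sum of two squares.

On $V_1$ we have $(\det b)^2=\lambda^w$, so $w$ is even. Compare $V_1\perp V_1$ with the orthogonal sum of $w$ copies of $P$. On both, $b$ has determinant $\lambda^w$. Each is the orthogonal sum of two identical $\langle b\rangle$-spaces of even dimension. So the underlying spaces are isometric, and in the orthogonal case $b$ has trivial spinor norm on both. We may therefore replace $w$ copies of $P$ in $V_2$ by $V_1\perp V_1$, and the action remains in $\Omega$, with $Z$ acting as before. Doing this $(\nu-1)/2$ times completes the proof of Theorem \ref{images}.\qed

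\section{Borderline subgroups: proof of Theorem \ref{border}}

If $V$ is symplectic and $q$ is even, let $\widehat V$ be the space of quadratic forms $f$ whose polarization is a scalar multiple $c(f)$ of the given form. It has dimension $n+1$. The map $u\mapsto(u,\cdot)^2$ is an equivariant semilinear bijection from $V$ to the hyperplane $\widehat V_0=\ker c$. The \emph{test modules} are $\widehat V$ in this case, $V$ and $V^*$ in the linear case, and $V$ otherwise.

Let $L$ be borderline. If $X$ is borderline, call $(X,L)$ \emph{separated} if $C_W(X)\cap C_W(L)=0$ for each test module $W$. If $X=\langle x\rangle$ with $x^2\in Z$, call $(X,L)$ \emph{separated} if $C_W(L)\cap C_W(L)x=0$ for each test module $W$. For $q$ even, this is equivalent to $C_W(x)\cap C_W(L)=0$.

\begin{lemma}\label{separate}
Let $L$ be borderline.
\begin{enumerate}
\item If $X$ is borderline, then $(X,L^g)$ is separated for some $g\in I$.
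\item There is $x\in\Omega$ with $x^2\in Z$ and $\kappa(x)\le n/2+1$ such that $(\langle x\rangle,L)$ is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the parameter of $L$, and let $C=C_V(L)$. In both parts we are free to conjugate either subgroup by $I$.

\emph{Linear and unitary groups, and symplectic groups with $q$ odd.} Here all parameters are less than $n/2$. For (i), write $[V,L]=C'\perp R$, and conjugate $X$ so that $C_V(X)=C'$ and $[V,X]=C\perp R$.

For (ii), take such a decomposition with $C'$ a copy of $C$. If $n$ is even, let $x$ act on $C\perp C'$ by $(u,v)\mapsto(-v,u)$. Write $R$ as an orthogonal sum of planes, and let $x$ act on each as a nonscalar element of $SL_2(q)\cong SU_2(q)$ with square $-1$. If $n$ is odd, write $R=R_1\perp R_2\perp\langle v\rangle$ with $R_1\cong R_2$. Let $x$ be an involution interchanging $C$ with $C'$ and $R_1$ with $R_2$, and sending $v$ to $\pm v$, with the sign chosen to make $\det x=1$. In the linear case the conditions on $V^*$ also hold, because the fixed space of a group $H$ in $V^*$ is the annihilator of $[V,H]$.

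\emph{Orthogonal groups: part {\rm(i)}, and part {\rm(ii)} for $q$ even.} In (ii), write $V$ as an orthogonal sum of planes. Let $x$ act as a reflection on $2\lfloor n/4\rfloor$ of them and trivially on the rest, and put $X=\langle x\rangle$. Then $x\in\Omega$, and $s\le2\lfloor n/4\rfloor$. In both parts, $U=C_V(X)$ satisfies $\dim U+\dim C\le n$.

Suppose $0\ne v\in U\cap C$. Then $U+C\ne V$. The complement of $(U+C)\cup v^\perp$ contains an affine subspace of codimension at most 2. The quadratic form cannot vanish on this affine subspace, so it contains a nonsingular vector $u$. Conjugating $L$ by the reflection in $u$ replaces $U\cap C$ by the smaller space $U\cap C\cap u^\perp$. We repeat until the intersection is zero.

\emph{Orthogonal groups: part {\rm(ii)} for $q$ odd.} Choose an even integer between $s$ and $n-s$ which is within 1 of $n/2$. Let $x$ be an involution whose $(-1)$-eigenspace $E_-$ has this dimension and has an orthonormal basis. Then $x\in\Omega$. Let $E_+$ be its other eigenspace, and choose nondegenerate $s$-subspaces $P_\pm\le E_\pm$.

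We claim that the form on $C$ is a sum $\beta_++\beta_-$ of symmetric forms with $(C,\beta_\pm)\cong P_\pm$. On a nondegenerate plane, a self-adjoint operator $S$ can have any trace and determinant, because the determinant is a nondegenerate binary quadratic form on the traceless self-adjoint operators. So $\det S$ and $\det(1-S)$ can be prescribed. Take such an $S$ on a plane in $C$, and extend it by the scalar $\frac12$ on the orthogonal complement. The forms $(uS,v)$ and $(u(1-S),v)$ then have any prescribed discriminants, which proves the claim.

Let $\alpha_\pm:(C,\beta_\pm)\to P_\pm$ be isometries. Then $u\mapsto u\alpha_++u\alpha_-$ is an isometric embedding of $C$ whose image meets both $E_+$ and $E_-$ trivially. By Witt's theorem we may assume that this image is $C$. Then $C\cap Cx$ contains no eigenvector of $x$, so it is zero.

\emph{Symplectic groups with $q$ even.} In (ii), let $x$ act as a transvection on each plane in an orthogonal decomposition of $V$, and put $X=\langle x\rangle$. In both parts $\dim C_V(X)+\dim C\le n-1$. So $U_1=C_{\widehat V}(X)$ and $U_2=C_{\widehat V}(L)$ satisfy $\dim U_1+\dim U_2\le n+1$.

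Suppose $0\ne f_0\in U_1\cap U_2$. Then $\dim(U_1+U_2)\le n$. Also $U_1+U_2\ne\widehat V_0$, since if both spaces lie in $\widehat V_0$ their dimensions sum to at most $n-1$. So the vectors $u$ with $(u,\cdot)^2\in U_1+U_2$ form a proper subspace of $V$. The vectors with $f_0(u)\ne c(f_0)$ span $V$, so we can choose one outside this subspace. The transvection $v\mapsto v+(v,u)u$ acts on $\widehat V$ by
\[f\mapsto f+(f(u)+c(f))(u,\cdot)^2.\]
Conjugating $L$ by it replaces $U_1\cap U_2$ by its subspace defined by $f(u)=c(f)$, which is proper. Again we repeat until the intersection is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{border}]
By Lemma \ref{separate} we may assume that $(X,L)$ is separated, where $X=\langle x\rangle$ in part (ii). By Propositions \ref{elements} and \ref{standard}, $X$ is fair. Let $g\in\Omega$ be uniformly random.

For each test module $W$, let $u$ and $u'$ be the exterior products of bases of $C_W(L)$ and $C_W(X)$. The pair $(X,L^g)$ is separated if and only if, for each $W$, we have $u'\wedge ug\ne0$ in part (i), or $ug\wedge ugx\ne0$ in part (ii). Apply to each of these expressions a linear functional which is nonzero at $g=1$, and take the product over $W$. This gives a function as in Lemma \ref{uncertainty}, on a tensor product of exterior algebras of total dimension at most $16^n$. So $(X,L^g)$ is separated with probability at least $16^{-n}$.

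Suppose $(X,L^g)$ is separated. A borderline subgroup centralizes each of its invariant subspaces of dimension less than $n/4$ in $V$ or $V^*$. So $\langle X,L^g\rangle$ has no nonzero invariant subspace of such a dimension. It also lies in no subgroup of type (O). Hence any maximal subgroup $M$ containing it has type (N), or type (R) with $k\ge n/4$. For these $M$ we have $|\Omega:M|\ge2^{n^2/9}$, and $e(L,M)\le0.34$ by Proposition \ref{standard}(ii). By (\ref{union}) and Theorem \ref{LS}(i), the probability that $\langle X,L^g\rangle$ lies in such a subgroup is at most
\[2^{-n^2/90}\sum_{M\in\mathcal M}|\Omega:M|^{-0.05}<16^{-n}.\]
Therefore $\langle X,L^g\rangle=\Omega$ for some $g$.
\end{proof}

\section{Generation by copies: classical groups}

Fix an integer $j_0\ge\max(m,5)$ with $2^{j_0}\ge D$, large enough for the next lemma.

\begin{lemma}\label{free}
Let $R$ be elementary abelian of order $r^{j_0}$, where $r\in\{2,3\}$. A free $FR$-module $W$ of dimension at most $n$ has at most $Q^{kn/20+O(k)}$ submodules of dimension at most $k$.
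\end{lemma}

\begin{proof}
Suppose $k\le n/1000$, and restrict to a subgroup $R_0$ of order $r^5$. For $j\le k$ there are at most $Q^{5j^2}$ structures of $R_0$-module on $F^j$. Each has $Q^{j\dim W/|R_0|}\le Q^{jn/32}$ homomorphisms to $W$. The bound follows.

For $k>n/1000$, it suffices to show that every submodule is generated by at most $n/20000$ vectors. If $p\ne r$, a submodule is a quotient of $W$, and this is clear. If $p=r$, we use an antichain argument as in \cite{BKR}. Write $FR=F[z_1,\dots,z_{j_0}]/(z_1^p,\dots,z_{j_0}^p)$, and order the monomial basis of $W$ lexicographically. A submodule is generated by elements whose leading monomials are minimal under divisibility. An antichain in $\{0,\dots,p-1\}^{j_0}$ has size at most an absolute constant times $p^{j_0}/\sqrt{j_0}$. So at most an absolute constant times $n/\sqrt{j_0}$ generators are needed.
\end{proof}

The order of a finite $r$-group is bounded in terms of the order of a maximal abelian normal subgroup. Hence there is a bounded $m_1$ such that every finite group of order greater than $m_1$ contains an element of order at least 5 or a subgroup $R$ as in Lemma \ref{free}.

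\begin{proposition}\label{goodcopy}
Let $1\ne A\le GL_d(F)$, where $d+1\le n/(10D)$. Then $G$ contains a fair copy of $A$. If $|A|>m_1^2$, it contains a good copy.
\end{proposition}

\begin{proof}
If $|A|\le m_1^2$, take the hyperbolic representation given by $(FA,0)$, and apply Proposition \ref{elements} to an element of prime order. So assume $|A|>m_1^2$. Let $Y_0$ be the sum of $F^d$ and a trivial module of dimension 1. Any hyperbolic representation given by a pair $(Y,Y_0)$ embeds $A$ in $G$, and we must choose $Y$. The counts below apply equally to $V^*$, and subgroups of type (O) are covered by (\ref{typeO}).

Note that if $V=V'\oplus V''$, then at most $Q^{k\dim V''}$ subspaces of dimension $k$ have a given projection to $V'$.

Suppose first that $Y_0$ has a composition factor $Y$ of dimension at least $D$, and use $(Y,Y_0)$. By (\ref{split}), $V$ has composition length at most $2n/D$, so Proposition \ref{typeN} applies with $C=0$. A submodule of $V'$ of dimension at most $k$ is generated by at most $k/D$ vectors. So $V$ has at most $Q^{2kn/D}$ submodules of dimension $k$. Thus the image is good.

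Now suppose all composition factors of $Y_0$ have dimension less than $D$. We claim that $A$ has a module $Y$ of bounded dimension on which it induces a group of order greater than $m_1$, or a group with an element of order at least 5. If $A$ induces a group of order greater than $m_1$ on the sum of the composition factors, it does so on a sum of at most $1+\log_2m_1$ of them. Otherwise $A$ has a normal $p$-subgroup $P$ of index at most $m_1$ and order greater than $m_1$. If $p\ge5$, induce to $A$ a nontrivial 2-dimensional $P$-module. If $p\le3$, take the permutation module of $A$ on the cosets of a subgroup of $P$ whose index in $P$ lies in $(m_1,3m_1]$. This proves the claim.

If the induced group has an element of order at least 5, then Lemma \ref{tensor}(i) and Proposition \ref{elements}(iii) give a good copy. Otherwise it contains a subgroup $R$ as in Lemma \ref{free}. Take $Y'$ from Lemma \ref{tensor}(ii), use $(Y',Y_0)$, and let $X$ be the preimage of $R$ in $A$. As an $X$-module, $V$ is the sum of a free $R$-module and a module of dimension at most $2n/D$. Proposition \ref{typeN} applies with $C=0$, taking $X_1$ to map onto a subgroup of $R$ of rank $m$. By Lemma \ref{free}, $V$ has at most $Q^{kn/20+2kn/D+O(k)}$ submodules of dimension $k$. So $e(X,M)\le\frac15+O(\epsilon)$ for type (R), and $X$ is good.
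\end{proof}

\begin{proof}[Proof of Theorem \ref{copies}(ii)]
There are finitely many pairs with $|A|,|B|\le m_1^2$, and these are covered by \cite{Ki}. For the others, apply Proposition \ref{goodcopy} and Lemma \ref{goodfair}.
\end{proof}

\section{Alternating groups}

In this section $n$ is large, and $\omega(X)$ is the number of orbits of $X\le S_n$.

\subsection{Subgroups with few orbits}

Given $X,Y\le S_n$ and $g\in S_n$, form a bipartite multigraph on the orbits of $X$ and of $Y$. For each point $\alpha$, it has an edge joining the $Y$-orbit of $\alpha$ to the $X$-orbit of $\alpha g$. Its components correspond to the orbits of $\langle X,Y^g\rangle$. In particular, transitivity requires
\begin{equation}\label{orbits}
\omega(X)+\omega(Y)\le n+1.
\end{equation}

\begin{lemma}\label{switch}
Let $P$ be a set of points containing no $Y$-orbit, with $\omega(X)+\omega(Y)+|P|\le n+1$. If $\langle X,Y^g\rangle$ has $l$ orbits, it can be made transitive by multiplying $g$ by $l-1$ transpositions, without changing $g$ on $P$.
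\end{lemma}

\begin{proof}
Suppose $l>1$. The edges outside $P$ are too numerous to form a disconnected forest, so one of them, $\alpha$, lies on a cycle. Any other component contains an edge $\beta\notin P$. Interchanging $\alpha g$ and $\beta g$ merges the two components.
\end{proof}

\begin{lemma}\label{permcount}
There is an absolute constant $K\ge16$ with the following property. Let $X,Y\le A_n$ with $\omega(X)+\omega(Y)\le0.91n$, let $g\in S_n$ be uniformly random, and put $H=\langle X,Y^g\rangle$. Then:
\begin{enumerate}
\item with probability at least $1-2^{-n/20}$, $H$ preserves no partition into $k$ equal parts with $2\le k\le K$;
\item with probability at least $1-4^{-n}$, it preserves no such partition with $K<k\le n/2$;
\item with probability at least $1-4^{-n}$, it lies in no primitive maximal subgroup of $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the $X$-orbits, and consider an $X$-invariant partition into $k$ equal parts. Call an orbit a \emph{leader} if it is the first to meet some part. Each orbit meets exactly the parts in one $X$-orbit of parts, and a part meets at most $n/k$ orbits. So the number of leaders lies between $\omega(X)k/n$ and $k$. The partition is determined by the set of leaders, the block system induced on each leader, and the part containing the first point of each other orbit.

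A transitive group of degree $l$ has at most $l^{\log_2l}\le4^l$ block systems. So $X$ preserves at most $k^{\omega(X)(n-k)/n}\gamma$ such partitions, where $\gamma=\min(c^n,n^{ck\log n})$ for an absolute constant $c$. For suitable $c$, the total number of partitions is at least $k^{n-k}/\gamma$. As in (\ref{union}), $H$ preserves one with probability at most $k^{-0.09(n-k)}\gamma^3$. Taking $K$ large gives (ii), and then (i) follows.

For (iii), we first find a subgroup of $X$ with $O(\log n)$ generators and the same orbits. Let $X_1\le X$ and $l=\omega(X_1)-\omega(X)$. At least $l$ orbits of $X_1$ occupy at most half of an $X$-orbit. A random element of $X$ moves a given point out of such an orbit with probability at least $\frac12$. So adjoining a suitable element reduces $l$ by at least $l/4$, and $O(\log n)$ steps suffice.

The centralizer in $S_n$ of the resulting subgroup has order at most $n^{\omega(X)}$. A primitive maximal subgroup $M$ of $A_n$ has order less than $50n^{\sqrt n}$ \cite{Ma}. Hence $X$ lies in at most $|M|^{O(\log n)}n^{\omega(X)}=n^{\omega(X)+o(n)}$ of the $n^{n-o(n)}$ conjugates of $M$ under $S_n$. The same holds for $Y$. By Theorem \ref{LS}(i) there are $n^{o(n)}$ classes of subgroups $M$. So (iii) fails with probability at most $n^{-0.09n+o(n)}$.
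\end{proof}

\begin{proposition}\label{permgen}
Let $X,Y\le A_n$ with $\omega(X)+\omega(Y)\le0.91n$. Suppose each of them either fixes fewer than $2K$ points or has no proper subgroup of index at most $K$. Then $\langle X,Y^g\rangle=A_n$ for some $g\in S_n$.
\end{proposition}

\begin{proof}
Let $g$ be random and $H=\langle X,Y^g\rangle$. Suppose first that both groups fix fewer than $2K$ points. For $0<z\le1$, the number of $X$-invariant $j$-sets is at most $4^Kz^{-j}(1+z^2)^{n/2}$. For $0<j\le n/2$, taking $z^2=j/(n-j)$ bounds this by $4^K\big((n+1)\binom nj\big)^{1/2}$. The same holds for $Y$. So the expected number of $H$-invariant sets is $O(n^2)$, and $H$ has $O(\log n)$ orbits with probability at least $\frac12$. By Lemma \ref{switch}, $H$ is transitive with probability at least $n^{-O(\log n)}$. The result follows from Lemma \ref{permcount}.

By symmetry we may now assume that $Y$ has no proper subgroup of index at most $K$. Its nontrivial orbits have length greater than 16 and cover at least $0.09n$ points. Fix an $X$-orbit $\Delta$. We prescribe $g$ on a set $P$ of size $O(\log n)$ containing no $Y$-orbit.

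If $|\Delta|\le16$, let $g$ map a subset $P$ of a nontrivial $Y$-orbit onto $\Delta$. Otherwise choose disjoint pairs in $\Delta$ successively, each meeting two parts of the finest $X$-invariant partition of $\Delta$ that keeps all earlier pairs together. The size of the parts at least doubles at each step. Since $2\log_2|\Delta|<|\Delta|/2$, we can continue until there is only one part. Let $g$ map pairs lying within $Y$-orbits to these pairs.

By Lemma \ref{switch}, some $g$ with these prescribed values makes $H$ transitive. Let $W$ be the rational permutation module modulo constants. Then $H$ is transitive if and only if $C_W(X)\cap C_W(Y)g=0$. Apply Lemma \ref{uncertainty} to the tensor product of the exterior algebra of $W$ and the permutation module on $|P|$-tuples. It shows that, with probability at least $2^{-n}n^{-|P|}>3^{-n}$, the element $g$ has the prescribed values and $H$ is transitive.

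For such $g$, consider a block system of $H$ with at most $K$ blocks. The group $Y^g$ fixes each block, so $\Delta$ lies in a single block. This block is $H$-invariant, so it is the only block. Lemma \ref{permcount}(ii) and (iii) now complete the proof.
\end{proof}

\subsection{Choosing the copies}

Call $A\le A_n$ \emph{reduced} if no copy of $A$ in $A_n$ has fewer orbits. A reduced subgroup fixing at least $2K$ points has no proper subgroup of index at most $K$, since otherwise we could add two copies of the coset action.

\begin{lemma}\label{reduced}
Let $A\le A_n$ be reduced, with $|A|>2$ and $\omega(A)>2n/5$. Then $A$ fixes $u$ points, where $n/3<u<n/2$, and is primitive on the others. Moreover, $A$ has no proper subgroup of index at most $u$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the union of the orbits of length at most 2. Then $|\Delta|>n/10$.

Suppose $A$ maps onto $C_2\times C_2$. Take three disjoint invariant 2-sets, on which $A$ acts with sign characters $\chi_1,\chi_2,\chi_3$, possibly trivial. Replace the first two by the regular orbit of a quotient $C_2\times C_2$ through which $\chi_1$ and $\chi_2$ factor. Let $A$ act on the third by $\chi_1\chi_2\chi_3$. The action remains faithful and even. Repeating this leaves fewer than six points in orbits of length at most 2. So there are at most $n/3+5$ orbits, a contradiction.

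Suppose next that $A$ has exactly one subgroup of index 2. As $|A|>2$, it has an orbit of length at least 3; take one of least length $l$. Keep the action outside $\Delta$, and fill $\Delta$ with copies of this orbit until $u'$ points remain, where $4\le u'<l+4$. On these points let $A$ act through its quotient of order 2, with at most three fixed points, so that the whole action is even. This action is faithful. Since also $u'\le n-l$, its number of orbits is at most
\[n/l+\tfrac12\min(l+4,\ n/2+2)+2.\]
This is less than $2n/5$, as we see by considering $l\le n/10$ and $l>n/10$ separately. Again we have a contradiction.

So $A$ has no subgroup of index 2. All its actions are even, and $\Delta$ is its set of fixed points. Put $u=|\Delta|$. As $A$ is reduced, it has no proper subgroup of index at most $u$. Hence it has fewer than ten nontrivial orbits, and $u>2n/5-10>n/3$. So there is exactly one nontrivial orbit, of length $n-u>u$. A nontrivial block system on it would have at most $(n-u)/2\le u$ blocks, which is impossible.
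\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{copies}(i)]
We may assume that $A$ and $B$ are reduced and $|B|>2$. A reduced subgroup of order 2 has $n-2\lfloor n/4\rfloor$ orbits. By Lemma \ref{reduced}, both groups have at most $(n+3)/2$ orbits. If either has at most $2n/5$ orbits, Proposition \ref{permgen} applies. So assume that $B$ is as in Lemma \ref{reduced}, with $u$ fixed points and nontrivial orbit $\Gamma$, and that $A$ either has order 2 or is also as in that lemma.

Any transitive group $H$ containing $B$ is primitive. Indeed, $|\Gamma|>n/2$, so $\Gamma$ lies in no proper block. As $B$ is primitive on $\Gamma$, its points then lie in distinct blocks, and the blocks are singletons. By Jordan's theorem \cite[Theorem 13.2]{Wi}, a primitive group with a subgroup which fixes $u$ points and is primitive on the others is $(u+1)$-transitive. Since $u\ge5$, it follows that $H\ge A_n$.

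By Lemma \ref{switch}, it therefore suffices to check (\ref{orbits}) for $A$ and $B$. We have $\omega(B)=u+1\le(n+1)/2$, so (\ref{orbits}) holds if $|A|>2$. If $|A|=2$, it reads $u\le2\lfloor n/4\rfloor$. This fails only when $n\equiv3\pmod4$ and $u=(n-1)/2$. In that case $B$ has no proper subgroup of index less than $(n+1)/2$. As $B$ is reduced, every copy of it has a single nontrivial orbit, of length $(n+1)/2$. This is the stated exception. Conversely, in the exceptional case any two copies have at least $(n+3)/2+(n+1)/2$ orbits in total, so (\ref{orbits}) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for alternating groups]
In case (E), inequality (\ref{orbits}) fails for all pairs of nontrivial images. This proves necessity.

Conversely, suppose $A$ and $B$ have nontrivial images $A_0$ and $B_0$ with $|B_0|>2$, but $A_n$ is not an image of $A\ast B$. Then every pair of nontrivial images, not both of order 2, is exceptional in Theorem \ref{copies}(i). Pairing with $B_0$ shows that $n\equiv3\pmod4$ and that every nontrivial image of $A$ has order 2. Pairing with $A_0$ shows that every image of $B$ of order greater than 2 is as in (E). Finally, $B$ has no image of order 2. For otherwise we could let $B$ act nontrivially and evenly on four fixed points of $B_0$, and obtain an image of order greater than 2 which is not as in (E). So (E) holds.
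\end{proof}

\end{document}
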